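\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\HF}{{\cal HFORB}}
\newcommand{\To}{\Rightarrow}
\newcommand{\lr}{\leftrightarrow}

\title{A Short Proof of the Dichotomy for Minimum Cost Homomorphisms
to Semicomplete Bipartite Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem MinHOM($H$) asks for a cheapest homomorphism of an input digraph
to a fixed digraph $H$, given a cost for each possible image of each vertex.
Gutin, Rafiey and Yeo classified its complexity for semicomplete bipartite
digraphs $H$, both by forbidden induced subdigraphs and by $k$-Min-Max
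orderings. We give a short proof of their theorem. The structural part
depends on one question: how can the arcs that lie in no 2-cycle be placed on
a directed 4-cycle? There are three possible answers, and each leads directly
to the required ordering.
\end{abstract}

\section{Introduction}\label{intro}

\noindent{\bf Motivation.} Minimum cost homomorphisms were introduced in
\cite{lora}. Their complexity was classified for undirected targets by Gutin,
Hell, Rafiey and Yeo \cite{GHRY}, and then for semicomplete bipartite digraphs
by Gutin, Rafiey and Yeo \cite{GRY}. Most of \cite{GRY} is spent on
constructing a vertex ordering of a digraph without certain induced
subdigraphs. Strong and non-strong digraphs are treated separately, and the
strong ones require a long case analysis on the diameter of an auxiliary
graph. We replace this by three short lemmas on 4-cycles, in which neither
strong connectivity nor distance plays a role.

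Later, Hell and Rafiey \cite{HR} classified MinHOM($H$) for all digraphs, and
Takhanov \cite{T} did so for all relational structures. These theorems have
much longer proofs and do not by themselves give the list of forbidden
subdigraphs. We do not use them, nor any result proved in \cite{GRY}. Apart
from minimum cuts and the NP-hardness of maximum independent set, we quote
only Theorem~\ref{und} on undirected graphs, which is also the starting point
of \cite{GRY}.

\medskip
\noindent{\bf Minimum cost homomorphisms.} All graphs and digraphs are finite
and loopless. A {\em homomorphism} of $D$ to $H$ is a map $f:V(D)\to V(H)$
taking arcs to arcs (or edges to edges). An instance of MinHOM($H$) consists
of $D$ and nonnegative costs $c_a(x)$ for $x\in V(D)$, $a\in V(H)$. The task
is to find a homomorphism $f$ minimizing $\sum_x c_{f(x)}(x)$, or to report
that there is no homomorphism. NP-hardness of this optimization problem refers
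to polynomial-time Turing reductions. In reductions we may restrict the image
of each vertex to a {\em list}: it suffices to give every unlisted image a
cost larger than the sum of all listed costs.

\medskip
\noindent{\bf Min-Max ordering.} Let $X$ and $Y$ be linearly ordered sets. The
{\em minimum} and {\em maximum} of two pairs in $X\times Y$ are taken
coordinatewise. Call $R\subseteq X\times Y$ {\em closed} if it contains the
minimum and maximum of any two of its members. Equivalently, whenever $x<x'$,
$y<y'$ and $xy',x'y\in R$, we have $xy,x'y'\in R$. A product
$X_0\times Y_0\subseteq X\times Y$ is closed for every choice of the orders.
A {\em Min-Max ordering} of a bipartite graph with partite sets $X,Y$ is a
pair of linear orders of $X$ and $Y$ for which the edge set is closed.

Let $\cal B$ consist of the even cycles of length at least six and the
following three graphs.
\begin{description}
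\item{\em Bipartite claw:} $K_{1,3}$ with every edge subdivided once.
\item{\em Bipartite net:} a 4-cycle with one pendant edge at each of three of
its vertices.
\item{\em Bipartite tent:} two 4-cycles sharing exactly one edge, with a
pendant edge at one end of that edge.\footnote{This is the tent drawn in
Figure~1 of \cite{GRY}. The edge list printed for it in the arXiv version
repeats that of the net.}
\end{description}

\begin{theorem}[\cite{GHRY,HH}]\label{und}
(a) MinHOM($B$) is NP-hard for every $B\in\cal B$.

(b) A bipartite graph with given partite sets has a Min-Max ordering if and
only if no induced subgraph of it belongs to $\cal B$.
\end{theorem}

\noindent{\bf Additional terminology and notation.} We write $x\to y$ if $xy$
is an arc, and $x\lr y$ if both $xy$ and $yx$ are arcs. An arc $xy$ is
{\em single}, written $x\To y$, if $yx$ is not an arc. Applied to sets, this
notation refers to all their members. The set of arcs from $X$ to $Y$ is
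denoted by $(X,Y)$, and the out- and in-neighborhoods of $x$ by $N^+(x)$ and
$N^-(x)$. Cycles in digraphs are directed. The {\em converse} of a digraph is
obtained by reversing all arcs. An {\em extension of $\vec C_4$} is a digraph
partitioned into four nonempty sets with $W_1\To W_2\To W_3\To W_4\To W_1$ and
no other arcs.

A bipartite digraph $H$ with partite sets $V,U$ is {\em semicomplete} if each
$v\in V$ is adjacent to each $u\in U$. Thus, for $x$ and $y$ in different
partite sets, exactly one of $x\to y$ and $y\To x$ holds. For
$\theta\in\{\rightarrow,\leftarrow,\lr\}$, let $G^\theta(H)$ be the undirected
graph on $V\cup U$ in which $v\in V$ and $u\in U$ are joined when
$v\mathrel\theta u$.

\medskip
\noindent{\bf Forbidden family.} The following five digraphs are those of
\cite{GRY}.
\begin{center}
\begin{tabular}{l|l|l}
 & 2-cycles & single arcs\\ \hline
$C_4'$ & $x_1y_1$ & $y_1x_2,\ x_2y_2,\ y_2x_1$\\
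$C_4''$ & $x_1y_1,\ x_2y_1$ & $x_2y_2,\ y_2x_1$\\
$H^*$ & none & $x_1y_1,\ y_1x_2,\ x_2y_2,\ y_2x_1,\ x_1y_3,\ x_2y_3$\\
$N_1$ & $x_1y_1,\ x_2y_2,\ x_3y_3$ &
 $y_1x_2,\ y_1x_3,\ x_1y_2,\ x_1y_3,\ x_2y_3,\ x_3y_2$\\
$N_2$ & $x_2y_2,\ x_3y_3$ & those of $N_1$, and $x_1y_1$
\end{tabular}
\end{center}
The family $\HF$ consists of these digraphs, their converses, and the
bipartite digraphs $F$ with $G^\theta(F)\in\cal B$ for some $\theta$. It is
closed under taking converses. A semicomplete bipartite digraph $H$ has an
induced subdigraph of the last kind exactly when some $G^\theta(H)$ has an
induced subgraph in $\cal B$.

\medskip
\noindent{\bf $k$-Min-Max ordering.} This notion also comes from \cite{GRY}.

\begin{definition}
Let $k\ge2$. A {\em $k$-Min-Max ordering} of a digraph is a partition of its
vertices into linearly ordered, possibly empty, sets $V_i$,
$i\in\mathbb Z_k$, such that every arc belongs to some $(V_i,V_{i+1})$ and
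every $(V_i,V_{i+1})$ is closed.
\end{definition}

For $k=2$ the sets $(V_0,V_1)$ and $(V_1,V_0)$ are tested separately, under
the same two orders. This is how the definition is applied in \cite{GRY}.

\medskip
\noindent{\bf Dichotomy and paper organization.} We prove the following
theorem.

\begin{theorem}[Gutin, Rafiey and Yeo \cite{GRY}]\label{main}
For a semicomplete bipartite digraph $H$ with an induced subdigraph in $\HF$,
the problem MinHOM($H$) is NP-hard. If P$\ne$NP, then for every semicomplete
bipartite digraph $H$ the following are equivalent:

(i) MinHOM($H$) can be solved in polynomial time;

(ii) no induced subdigraph of $H$ belongs to $\HF$;

(iii) every component of $H$ admits a $2$-Min-Max or a $4$-Min-Max ordering.
\end{theorem}

Section~\ref{ksec} gives the algorithm, and Section~\ref{psec} contains the
new structural argument. Section~\ref{npsec} proves hardness and completes the
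proof of Theorem~\ref{main}. Section~\ref{frsec} has concluding remarks.
Numbered results of \cite{GRY} refer to its arXiv version.

\section{Properties of $k$-Min-Max Orderings}\label{ksec}

The next theorem is Theorem 2.2 of \cite{GRY}, and we include a proof for
completeness. The method is known: minimum cuts are used in this way in
\cite{CCJK,GHRY,GRY}, and the constraints on least neighbors appear in
\cite{HMNR} and \cite[Section 3]{RRS}.

\begin{theorem}\label{alg}
MinHOM($H$) can be solved in polynomial time for every digraph $H$ with a
$k$-Min-Max ordering.
\end{theorem}
\pf We may assume that the input $D$ is connected. A homomorphism $f$
determines a map $g:V(D)\to\mathbb Z_k$ by $f(x)\in V_{g(x)}$, and
$g(y)=g(x)+1$ for every arc $xy$. At most $k$ maps have this last property,
and we try each. So fix $g$, with every $V_{g(x)}$ nonempty, and consider only
maps $f$ with $f(x)\in V_{g(x)}$ for all $x$.

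For $a\in V(H)$, put $\lambda(a)=\min N^+(a)$ and $\mu(a)=\min N^-(a)$ when
these sets are nonempty. Call $a\in V_{g(x)}$ {\em admissible} for $x$ if it
has an out-neighbor whenever $x$ does, and an in-neighbor whenever $x$ does.
Homomorphisms use only admissible images. We claim that a map $f$ with
admissible images is a homomorphism if and only if, for every arc $xy$ of $D$,
\begin{equation}\label{imp}
f(x)\ge a \mbox{ implies } f(y)\ge\lambda(a),\qquad
f(y)\ge b \mbox{ implies } f(x)\ge\mu(b).
\end{equation}
Here $a\in V_{g(x)}$ and $b\in V_{g(y)}$ range over the vertices for which
$\lambda(a)$ and $\mu(b)$, respectively, are defined.

If $f(x)f(y)$ is an arc and $f(x)\ge a$, then the minimum of the arcs
$f(x)f(y)$ and $a\lambda(a)$ is an arc from $a$ to $\min\{f(y),\lambda(a)\}$.
Hence $f(y)\ge\lambda(a)$. The second implication is symmetric. Conversely,
(\ref{imp}) with $a=f(x)$ and $b=f(y)$ shows that $ab$ is the maximum of the
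arcs $a\lambda(a)$ and $\mu(b)b$, so it is an arc. This proves the claim.

Build a network with source $s$ and sink $t$ as follows. For each vertex $x$,
with $V_{g(x)}=\{a_1<\dots<a_\ell\}$, take a directed path
$s=(x,a_1),(x,a_2),\dots,(x,a_\ell),t$. Its arc leaving $(x,a)$ has capacity
$c_a(x)$ if $a$ is admissible for $x$, and $\infty$ otherwise. Add, with
capacity $\infty$, the reverses of all these arcs, and an arc from $(x,a)$ to
$(y,\lambda(a))$ or from $(y,b)$ to $(x,\mu(b))$ for each implication in
(\ref{imp}). The source sides of the finite cuts are exactly the sets
$\{(x,a):a\le f(x)\}$, where $f$ has admissible images and satisfies
(\ref{imp}). The capacity of such a cut is the cost of $f$. One minimum cut
computation therefore solves the problem for $g$.\qed

\section{Polynomial Cases}\label{psec}

Throughout this section, $H$ is a semicomplete bipartite digraph with partite
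sets $V,U$ and with no induced subdigraph in $\HF$. Each of the three lemmas
below describes $H$ under one hypothesis on its 4-cycles, and together the
hypotheses cover all cases. The first lemma recovers Theorem 3.4 of
\cite{GRY}. The other two give, without any connectivity assumption, a version
of the alternative found for strong digraphs in Theorem 3.2 of \cite{GRY}.

\begin{lemma}\label{A}
If some 4-cycle of $H$ has two consecutive single arcs, then $H$ is an
extension of $\vec C_4$.
\end{lemma}
\pf If a 4-cycle has two consecutive single arcs, then all its arcs are
single, since otherwise it induces $C_4'$ or $C_4''$. Call $x,x'$
{\em opposite} if $x\To y\To x'\To y'\To x$ for some $y,y'$. We claim that for
opposite $x,x'$ and every $z$ in the other partite set,
\begin{equation}\label{opp}
x\To z\To x'\quad\mbox{or}\quad x'\To z\To x.
\end{equation}
If $x\to z\to x'$, apply the first sentence of the proof to the cycle
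$x'\To y'\To x\to z\to x'$. The case $x'\to z\to x$ is symmetric. If neither
path exists, then $\{x,x'\}\To z$ or $z\To\{x,x'\}$, so $x,x',y,y',z$ induce
$H^*$ or its converse. This proves (\ref{opp}).

By hypothesis there are opposite vertices $v,v'\in V$. By (\ref{opp}), $U$
splits into nonempty sets $U_1,U_2$ with $v\To U_1\To v'\To U_2\To v$. Every
$u_1\in U_1$ is now opposite to every $u_2\in U_2$. So for each $w\in V$ and
each such pair, $u_1\To w\To u_2$ or $u_2\To w\To u_1$. Changing only one of
$u_1,u_2$ cannot change which alternative holds. Hence each $w\in V$ satisfies
$U_1\To w\To U_2$ or $U_2\To w\To U_1$, as required.\qed

\begin{lemma}\label{B}
Suppose that some 4-cycle of $H$ has two single arcs, but no 4-cycle has two
consecutive single arcs. Then the partite sets can be named $X,Y$ so that
$(X,Y)=X_0\times Y_0$ for some $X_0\subseteq X$ and $Y_0\subseteq Y$.
\end{lemma}
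\pf The second hypothesis says that, for $d$ in the partite set of $b$,
\begin{equation}\label{rule}
\mbox{if } a\To b\To c, \mbox{ then } a\To d \mbox{ or } d\To c,
\end{equation}
as otherwise $a\To b\To c\to d\to a$. A 4-cycle with two single arcs must
therefore have the form
\[ x_2\To y_3\lr x_3\To y_2\lr x_2. \]
Let $X$ be the partite set containing $x_2,x_3$, and let $Y$ be the other. Let
$X_0$ consist of the vertices of $X$ with an out-neighbor, and $Y_0$ of the
vertices of $Y$ with an in-neighbor. Clearly $(X,Y)\subseteq X_0\times Y_0$.
Suppose, for a contradiction, that $y\To x$ for some $x\in X_0$ and
$y\in Y_0$.

We first show that $\{x_2,x_3\}\to y$. If not, we may assume by symmetry that
$y\To x_2$. Applying (\ref{rule}) to $y\To x_2\To y_3$ with $d=x_3$ gives
$y\To x_3$. Let $x_1$ be an in-neighbor of $y$. Then $x_1\ne x_2,x_3$, and
$y\ne y_2,y_3$. Applying (\ref{rule}) to $y\To x_2\To y_3$ and to
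$y\To x_3\To y_2$ with $d=x_1$ gives $x_1\To\{y_2,y_3\}$. With $y_1=y$, these
six vertices induce $N_1$ or $N_2$, which is impossible.

Reversing all arcs and interchanging the letters $x$ and $y$ (and $X$ and $Y$)
preserves all our assumptions. So the same argument gives $x\to\{y_2,y_3\}$.

For $i=2,3$ we now have a 4-cycle $x_i\to y\To x\to y_i\to x_i$. Its arcs
$x_iy$ and $xy_i$ are both next to the single arc $yx$, so neither is single.
Thus
\[ x\lr y_2\lr x_2\lr y\lr x_3\lr y_3\lr x. \]
The three remaining pairs carry the single arcs $yx$, $x_2y_3$ and $x_3y_2$.
Hence $G^{\lr}(H)$ has an induced 6-cycle, a contradiction.\qed

Define the {\em score} of a vertex by $\delta(x)=|N^+(x)|-|N^-(x)|$. The
counting step in the next proof is the familiar one for threshold and Ferrers
graphs \cite{MP}. Vertices are also sorted by degrees in Lemma 3.1 of
\cite{GRY}.

\begin{lemma}\label{C}
Suppose that every 4-cycle of $H$ has at most one single arc. If $x,x'$ lie in
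the same partite set and $\delta(x)\le\delta(x')$, then
$N^+(x)\subseteq N^+(x')$ and $N^-(x')\subseteq N^-(x)$.
\end{lemma}
\pf For $y$ in the other partite set, let $\sigma(x,y)$ be $1$, $0$ or $-1$
according as $x\To y$, $x\lr y$ or $y\To x$, and similarly for $x'$. Then
$\delta(x)=\sum_y\sigma(x,y)$, and the conclusion says that
$\sigma(x,y)\le\sigma(x',y)$ for all $y$.

Suppose that $\sigma(x,y)>\sigma(x',y)$ for some $y$. Then
$\sigma(x,y)\ge0\ge\sigma(x',y)$ and the two values are not both zero, so
$x\to y\to x'$ is a path with a single arc. As $\delta(x)\le\delta(x')$, some
$y'\ne y$ has $\sigma(x',y')>\sigma(x,y')$. This gives a path $x'\to y'\to x$
with a single arc. The two paths form a 4-cycle with two single arcs, a
contradiction.\qed

\begin{corollary}\label{corP}
The digraph $H$ has a $2$-Min-Max or a $4$-Min-Max ordering.
\end{corollary}
\pf In the case of Lemma~\ref{A}, order the four classes arbitrarily. The arc
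sets between consecutive classes are products, so this is a 4-Min-Max
ordering.

In the case of Lemma~\ref{B}, the arcs of $(Y,X)$ form the graph
$G^{\rightarrow}(H)$ or $G^{\leftarrow}(H)$, which has no induced subgraph in
$\cal B$. By Theorem~\ref{und}(b), we can order $X$ and $Y$ so that $(Y,X)$ is
closed. The product $(X,Y)$ is closed as well, so this is a 2-Min-Max ordering.

In the case of Lemma~\ref{C}, order each partite set by nondecreasing score.
Let $x<x'$ lie in either partite set and $y<y'$ in the other, with $x\to y'$
and $x'\to y$. Then $x'\to y'$ because $N^+(x)\subseteq N^+(x')$, and $x\to y$
because $N^-(y')\subseteq N^-(y)$. Again we have a 2-Min-Max ordering.\qed

\section{NP-hardness Cases}\label{npsec}

A single reduction handles the five small digraphs. The first and third
gadgets below are those used in \cite{GRY} for $C_4''$ and $N_2$; they work
equally well for $C_4'$ and $N_1$. For $H^*$ we use a path in place of the
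seven-vertex gadget of \cite{GRY}.

\begin{lemma}\label{five}
If $H$ has an induced subdigraph $F$ equal to $C_4'$, $C_4''$, $H^*$, $N_1$,
$N_2$ or the converse of one of these, then MinHOM($H$) is NP-hard.
\end{lemma}
\pf Reversing all arcs of both $H$ and the input changes nothing, so we may
ignore the converses. We give two vertices $p,q$ of $F$ and an oriented path
$Q$ with lists contained in $V(F)$, whose two ends have the list $\{p,q\}$,
with the following property.
\begin{quote}
$(*)$ The list homomorphisms of $Q$ to $F$ map its ends to each of $(p,q)$,
$(q,p)$ and $(q,q)$, but never to $(p,p)$.
\end{quote}
Inner vertices have the list $V(F)$ unless stated otherwise. In each case we
write out the three homomorphisms as sequences of images, and then exclude
$(p,p)$.

\smallskip
\noindent{\bf Case 1:} $F=C_4'$ or $C_4''$. Take $p=y_2$, $q=y_1$ and
$Q:z_0\to z_1\to z_2$. The homomorphisms are
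\[ y_2x_1y_1,\qquad y_1x_2y_2,\qquad y_1x_1y_1. \]
The pair $(p,p)$ is impossible because $y_2$ lies on no 2-cycle.

\smallskip
\noindent{\bf Case 2:} $F=H^*$. Take $p=y_1$, $q=y_3$ and
$Q:z_0\leftarrow z_1\to z_2\to z_3\to z_4$. The homomorphisms are
\[ y_1x_1y_1x_2y_3,\qquad y_3x_2y_2x_1y_1,\qquad y_3x_1y_1x_2y_3. \]
The pair $(p,p)$ would send both $z_1$ and $z_3$ to $x_1$, the only
in-neighbor of $y_1$. But $x_1$ lies on no 2-cycle.

\smallskip
\noindent{\bf Case 3:} $F=N_1$ or $N_2$. Take $p=x_3$, $q=x_1$ and
$Q:z_0\to z_1\to z_2\leftarrow z_3\leftarrow z_4$. Remove $y_2$ from the list
of $z_1$, and $y_3$ from the list of $z_3$. The homomorphisms are
\[ x_3y_3x_3y_1x_1,\qquad x_1y_1x_2y_2x_3,\qquad x_1y_1x_2y_1x_1. \]
As $N^+(x_3)=\{y_2,y_3\}$, the pair $(p,p)$ would send $z_1$ to $y_3$ and
$z_3$ to $y_2$. But these have no common out-neighbor.

\smallskip
Given a graph $G$, give each vertex the list $\{p,q\}$ and replace each edge
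by a copy of $Q$ joining its ends. Charge 1 for mapping a vertex of $G$ to
$q$, and 0 for every other listed image. Since $F$ is induced in $H$, property
$(*)$ shows that the subsets of $V(G)$ sent to $p$ by list homomorphisms to
$H$ are exactly the independent sets. A cheapest list homomorphism thus yields
a maximum independent set of $G$.\qed

The remaining members of $\HF$ are handled as in \cite{GRY}.

\begin{lemma}\label{rest}
Let $H$ be a semicomplete bipartite digraph with partite sets $V,U$. If some
$G^\theta(H)$ has an induced subgraph $B\in\cal B$, then MinHOM($H$) is
NP-hard.
\end{lemma}
\pf We reduce from MinHOM($B$), which is NP-hard by Theorem~\ref{und}(a). We
may assume that the input graph $G$ is connected and bipartite. A homomorphism
of $G$ to $B$ sends one color class $P$ into $V\cap V(B)$ and the other class
$P'$ into $U\cap V(B)$. For each of the two choices of $P$, impose these sets
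as lists. Replace every edge by an arc from $P$ to $P'$, an arc from $P'$ to
$P$, or both, according as $\theta$ is $\rightarrow$, $\leftarrow$ or $\lr$.
The list homomorphisms of the resulting digraph to $H$ are exactly the
homomorphisms of $G$ to $B$ that agree with this choice. Keeping the costs, we
solve MinHOM($B$) by two calls to MinHOM($H$).\qed

\noindent{\bf Proof of Theorem \ref{main}:} Lemmas~\ref{five} and~\ref{rest}
give the hardness assertion, and hence (i) implies (ii) if P$\ne$NP. By
Corollary~\ref{corP}, (ii) implies (iii), since a $k$-Min-Max ordering
restricts to every component. Finally, $H$ is either connected or has no arcs,
so (iii) gives a $k$-Min-Max ordering of $H$ itself. Then (i) follows from
Theorem~\ref{alg}.\qed

\section{Further Research}\label{frsec}

The proof shows that condition (ii) can be shortened. In Section~\ref{psec},
the only subgraph excluded from $G^{\lr}(H)$ was the induced 6-cycle, and the
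other members of $\cal B$ are then absent from it automatically. Indeed,
either $H$ is an extension of $\vec C_4$ and has no 2-cycles, or
$G^{\rightarrow}(H)$ and $G^{\leftarrow}(H)$ have a common Min-Max ordering.
In the latter case this is also a Min-Max ordering of their intersection
$G^{\lr}(H)$, and Theorem~\ref{und}(b) applies. It would be interesting to
find wider classes of bipartite digraphs in which the 4-cycles determine the
ordering in a similar way.

\end{document}
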